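\documentclass[reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}

\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2pc}

\DeclareMathOperator{\lh}{lh}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\POT}[1]{\mathcal{P}(#1)}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\Ck}{C(\vec{\kappa})}

\title{Closed mad families at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

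\begin{document}

\begin{abstract}
We study the generalization of Mathias' theorem that there are no infinite analytic mad families to singular cardinals $\lambda$ of countable cofinality. The problem is whether large cardinal assumptions rule out simply definable mad families on $\lambda$ of cardinality greater than $\lambda$. We prove that no consistent assumption does: in $\ZFC$, every such $\lambda$ carries a topologically closed mad family of cardinality $\lambda^{\aleph_0}$. In particular, under I0 the model $L(V_{\lambda+1})$ contains such a family, whereas under determinacy $L(\mathbb{R})$ contains no infinite mad family. We then show that the statement of Mathias' theorem for mad families of \emph{countable} subsets of $\lambda$ does depend on large cardinals. It holds at limits of measurable cardinals, it can hold at $\aleph_\omega$, and it fails at every strong limit $\lambda$ of countable cofinality without the free subset property.
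\end{abstract}

\maketitle

\section{Introduction}

Given infinite cardinals $\mu\leq\lambda$, a family $\cA\subseteq[\lambda]^\mu$ is \emph{almost disjoint} if $|A\cap B|<\mu$ holds for all distinct $A,B\in\cA$. It is \emph{mad in $[\lambda]^\mu$} if, in addition, for every $X\in[\lambda]^\mu$ there is an $A\in\cA$ with $|A\cap X|=\mu$. If $\mu=\lambda$, then we speak of a \emph{mad family on $\lambda$}. Infinite mad families on $\omega$ are among the standard examples of objects that the Axiom of Choice provides and that cannot have simple definitions:

\begin{thm}[\cite{Mat77}, \cite{NN18}]\label{thm:classical}
There is no infinite analytic mad family on $\omega$. If the Axiom of Determinacy holds in $L(\mathbb{R})$, then $L(\mathbb{R})$ contains no infinite mad family on $\omega$.
\end{thm}

T\"ornquist \cite{Tor18} proved that Solovay's model contains no such family either.

A large part of descriptive set theory has been extended to singular strong limit cardinals $\lambda$ of countable cofinality (see \cite{DMR}). Here $\POT{\lambda}$ carries the \emph{bounded topology}, in which a basic neighborhood of $A$ has the form $\Set{B\subseteq\lambda}{B\cap\eta=A\cap\eta}$ with $\eta<\lambda$. The \emph{$\lambda$-Borel} sets are generated from the open sets by complements and unions of length $\lambda$. A subset of a space $Z$ is \emph{$\lambda$-analytic} if it is the projection of a closed subset of $Z\times{}^\omega\lambda$. In this theory, the role of determinacy in $L(\mathbb{R})$ is played by Woodin's axiom I0, which asserts that there is an elementary embedding of $L(V_{\lambda+1})$ into itself with critical point below $\lambda$. This axiom implies the perfect set property for all subsets of $\POT{\lambda}$ in $L(V_{\lambda+1})$ (see \cite{Cra15}) and a version of the Baire property for all sets that are second-order definable over $V_\lambda$ (see \cite{DIL}). Analogs of Solovay's model at such cardinals were constructed in \cite{DPT}.

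In this paper, we consider the problem whether Theorem \ref{thm:classical} extends to this setting. The combinatorial study of mad families on singular cardinals goes back to Erd\H{o}s and Hechler \cite{EH75} and was continued in \cite{KKS04}. If $\lambda$ is as above, then every mad family on $\omega$ induces a mad family on $\lambda$ of the same size, and every family of size at most $\lambda$ is $\lambda$-Borel. The problem therefore concerns families of cardinality greater than $\lambda$.

Large cardinals are known to exclude such families in several situations. L\"ucke and M\"uller \cite{LM23} obtained a result of this kind for $\Sigma_1$-definable families at iterable limits of measurable cardinals, and Schlutzenberg proved the following theorem:

\begin{thm}[\cite{Sch24}]
If $\kappa$ is a limit of measurable cardinals of uncountable cofinality, then no almost disjoint family in $\POT{\kappa}$ of cardinality greater than $\kappa$ is definable by a $\Sigma_1$-formula with parameters in $V_\kappa\cup\mathrm{Ord}$.
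\end{thm}

The paper \cite{Sch24} also contains related results at cardinals $\lambda$ of countable cofinality that are given by I2-embeddings, for parameters in $V_\lambda\cup\{V_\lambda\}\cup\mathrm{Ord}$. All of these results restrict the parameters. They leave open whether the direct analog of Theorem \ref{thm:classical} can hold, that is, whether some large cardinal assumption excludes mad families of size greater than $\lambda$ that are $\lambda$-analytic or belong to $L(V_{\lambda+1})$. Our main result, proven in Section \ref{sec:closed}, gives a negative answer. It needs no assumption on cardinal arithmetic.

\begin{thm}\label{thm:main}
If $\lambda$ is a singular cardinal of countable cofinality, then there is a closed subset $\cA$ of $\POT{\lambda}$ of cardinality $\lambda^{\aleph_0}$ with the following properties:
\begin{enumerate}
\item\label{main1} Every element of $\cA$ has cardinality $\lambda$, and the intersection of any two distinct elements of $\cA$ is bounded in $\lambda$.
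\item\label{main2} For every $X\in[\lambda]^\lambda$, there is an $A\in\cA$ with $|A\cap X|=\lambda$.
\item\label{main3} For every unbounded $X\subseteq\lambda$, there is an $A\in\cA$ such that $A\cap X$ is unbounded.
\end{enumerate}
\end{thm}

Thus $\cA$ is a mad family on $\lambda$. It is also mad in the other sense found in the literature, where one considers unbounded sets with bounded intersections. If $\lambda$ is a strong limit cardinal, then every closed subset of $\POT{\lambda}$ is coded by a subset of $\lambda$, and we obtain:

\begin{cor}
If $\lambda$ is a singular strong limit cardinal of countable cofinality, then there is a mad family on $\lambda$ of cardinality $2^\lambda$ that belongs to every inner model containing $\POT{\lambda}$. In particular, it belongs to $L(V_{\lambda+1})$.
\end{cor}

Next, we turn to mad families in $[\lambda]^\mu$ for $\mu<\lambda$, where $\lambda$ is a singular strong limit cardinal of countable cofinality. If $\mu$ has uncountable cofinality, then every element of $[\lambda]^\mu$ has a bounded subset of size $\mu$. Hence there is a mad family that consists of bounded sets, and this family is $\lambda$-Borel because it has size $\lambda$. In the remaining case, which includes $\mu=\omega$, we show in Section \ref{sec:negative} that large cardinals do imply the analog of Mathias' theorem:

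\begin{thm}\label{thm:small}
Let $\mu<\lambda$ be infinite cardinals of countable cofinality and let $\cA$ be mad in $[\lambda]^\mu$.
\begin{enumerate}
\item\label{small1} If $\lambda$ is a limit of measurable cardinals, then $\cA$ is not $\lambda$-analytic.
\item\label{small2} If $\lambda$ is the supremum of the critical sequence $\vec{\kappa}$ of an I2-embedding,\footnote{This is a non-trivial elementary embedding $j:V\longrightarrow M$ into a transitive class with $V_\lambda\subseteq M$, where $\lambda$ is the supremum of its critical sequence.} then $\cA$ is not definable over $V_\lambda$ by a $\Sigma^1_2$-formula with parameters in $V_\lambda\cup\{\vec{\kappa}\}$.
\item\label{small3} If I0 holds at $\lambda$, then $\cA$ is not definable over $V_\lambda$ by a second-order formula with parameters in $V_{\lambda+1}$.
\end{enumerate}
\end{thm}

Some hypothesis is needed here. By an \emph{algebra} we mean a set with countably many finitary operations. A subset $X$ of an algebra is \emph{free} if no $x\in X$ lies in the subalgebra generated by $X\setminus\{x\}$. A cardinal $\lambda$ has the \emph{free subset property} if every algebra on $\lambda$ has an infinite free subset. In Section \ref{sec:free}, we prove:

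\begin{thm}\label{thm:free}
Let $\lambda$ be a singular strong limit cardinal of countable cofinality without the free subset property. Then for every infinite cardinal $\mu<\lambda$, there is a $\lambda$-Borel family that is mad in $[\lambda]^\mu$.
\end{thm}

At the first singular cardinal, our arguments combine with work of Shelah \cite{She80} and Koepke \cite{Koe84} to give the following result:

\begin{thm}\label{thm:aleph}
Consider the statement that $\aleph_\omega$ is a strong limit cardinal and no $\aleph_\omega$-analytic family is mad in $[\aleph_\omega]^{\omega}$.
\begin{enumerate}
\item\label{aleph1} If there are infinitely many measurable cardinals, then this statement holds in a forcing extension.
\item\label{aleph2} If this statement holds, then there is an inner model with a measurable cardinal.
\end{enumerate}
\end{thm}

\section{A closed mad family}\label{sec:closed}

In this section, we prove Theorem \ref{thm:main}. We arrange $\lambda$ as a tree of height $\omega$ whose levels have size less than $\lambda$. K\"onig's Lemma will show that every large set of nodes has a large part that either converges to a branch or spreads out over infinitely many nodes of a single level. We catch sets of the first kind with copies of one countable configuration, which are moved continuously along the branches. The sets needed to catch those of the second kind have bounded codes, and we can afford to choose them arbitrarily.

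Fix a strictly increasing sequence $\vec{\lambda}=\seq{\lambda_n}{n<\omega}$ of uncountable regular cardinals with supremum $\lambda$. Set
$$T_n=\prod_{i<n}\lambda_i,\qquad T_{\leq n}=\bigcup_{i\leq n}T_i,\qquad T=\bigcup_{n<\omega}T_n,\qquad C(\vec{\lambda})=\prod_{i<\omega}\lambda_i.$$
Then $|T_n|<\lambda_n=|T_{n+1}|$ holds for all $n<\omega$. We identify $T$ with $\lambda$ through a bijection that maps each $T_{\leq n+1}$ onto $\lambda_n$. A subset of $T$ is then bounded if and only if it meets only finitely many levels. Given $s\in T$ and $\lh(s)<m<\omega$, we write
$$T_m(s)=\Set{t\in T_m}{s\subseteq t}.$$
This set has cardinality $\lambda_{m-1}$.

\begin{defn}
\begin{enumerate}
\item A \emph{pattern} is a set of the form $\Set{\langle k_r,m_r\rangle}{r<\omega}$, where $k_r<m_r<k_{r+1}<\omega$ holds for all $r<\omega$.
\item Given $x\in C(\vec{\lambda})$ and a non-empty $t\in T$, we let $d(x,t)$ denote the largest $k<\lh(t)$ with $t\rest k=x\rest k$. For a pattern $a$, we define
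$$A(x,a)=\Set{t\in T\setminus\{\emptyset\}}{\langle d(x,t),\lh(t)\rangle\in a}.$$
\item Given $i<\omega$, an \emph{$i$-fan} is a set of the form $\bigcup_{r<\omega}T_{m_r}(s_r)$, where the $s_r$ are pairwise distinct elements of $T_i$ and $i<m_0<m_1<\dots<\omega$.
\end{enumerate}
\end{defn}

Every fan has cardinality $\lambda$. If $\langle k,m\rangle\in a$, then $A(x,a)$ contains all $t\in T_m(x\rest k)$ with $t(k)\neq x(k)$. Hence the sets $A(x,a)$ also have cardinality $\lambda$.

Fix a family $\cQ$ of patterns that is maximal with the property that distinct elements have finite intersection. By recursion on $i<\omega$, choose a set $\cF_i$ of $i$-fans that is maximal with the property that distinct elements of $\cF_0\cup\dots\cup\cF_i$ have bounded intersection. Define
$$\cA_0=\Set{A(x,a)}{x\in C(\vec{\lambda}),~a\in\cQ}~\cup~\bigcup_{i<\omega}\cF_i.$$

\begin{lem}\label{lem:ad}
Distinct elements of $\cA_0$ have bounded intersection, the map $\langle x,a\rangle\mapsto A(x,a)$ is injective on $C(\vec{\lambda})\times\cQ$, and none of its values is a fan. Moreover, $|\cA_0|=\lambda^{\aleph_0}$.
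\end{lem}

\begin{proof}
A pattern contains only finitely many pairs whose first coordinate is less than a given $i<\omega$. Therefore
\begin{equation}\label{eq:converge}
\Set{t\in A(x,a)}{x\rest i\not\subseteq t}\text{ is bounded for every }i<\omega.
\end{equation}
If $x\neq y$, then we apply \eqref{eq:converge} to some $i$ with $x\rest i\neq y\rest i$ to see that $A(x,a)\cap A(y,b)$ is bounded. If $a,b\in\cQ$ are distinct, then every $t\in A(x,a)\cap A(x,b)$ satisfies $\langle d(x,t),\lh(t)\rangle\in a\cap b$, so this intersection is bounded too. If $F$ is an $i$-fan, then the elements of $F$ that extend $x\rest i$ lie on at most one level, and \eqref{eq:converge} shows that $F\cap A(x,a)$ is bounded. Distinct fans in $\cA_0$ have bounded intersection by construction.

Since all sets considered are unbounded, this proves the first sentence of the lemma. The second follows because $|C(\vec{\lambda})|=\lambda^{\aleph_0}$, $0<|\cQ|\leq 2^{\aleph_0}$, and there are at most $\lambda^{\aleph_0}$ fans.
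\end{proof}

The next lemma yields both maximality properties.

\begin{lem}\label{lem:catch}
Let $\seq{m_n}{n<\omega}$ be a strictly increasing sequence of natural numbers with $m_n>n$ for all $n$. For each $n<\omega$, let $u_n\in T_n$ and $X_n\subseteq T_{m_n}(u_n)$. Assume that the sets $X_n$ are either all singletons or all infinite. Then there is an $A\in\cA_0$ with $|A\cap X_n|=|X_n|$ for infinitely many $n<\omega$.
\end{lem}

\begin{proof}
Consider the infinite tree $U=\Set{u_n\rest i}{i\leq n<\omega}$.

First, assume that $U\cap T_i$ is infinite for some $i<\omega$. Pick an infinite set $N\subseteq\omega\setminus i$ on which the map $n\mapsto u_n\rest i$ is injective. Then
$$F=\bigcup_{n\in N}T_{m_n}(u_n\rest i)$$
is an $i$-fan. By the maximality of $\cF_i$, there are $j\leq i$ and $G\in\cF_j$ such that $F\cap G$ is unbounded. Hence $G$ meets $T_{m_n}(u_n\rest i)$ for infinitely many $n\in N$. For each such $n$, we have $G\cap T_{m_n}=T_{m_n}(s)$ for some $s\in T_j$. The nodes $s$ and $u_n\rest i$ have a common extension and $j\leq i$, so $s\subseteq u_n$. It follows that $X_n\subseteq G$, and $G$ is as desired.

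Now, assume that all levels of $U$ are finite. K\"onig's Lemma yields an $x\in C(\vec{\lambda})$ such that for every $i<\omega$, there is an $n\geq i$ with $x\rest i\subseteq u_n$. We recursively choose natural numbers $i_r$ and $n_r$ with
$$i_0=0,\qquad n_r\geq i_r,\qquad x\rest i_r\subseteq u_{n_r},\qquad i_{r+1}=m_{n_r}+1.$$
The sequence of the $n_r$ is strictly increasing. Every $t\in X_{n_r}$ extends $x\rest i_r$ and has length $m_{n_r}>i_r$, so it satisfies $i_r\leq d(x,t)<m_{n_r}$. Since $X_{n_r}$ is a singleton or infinite, there is a $k_r$ with $i_r\leq k_r<m_{n_r}$ such that the set
$$Y_r=\Set{t\in X_{n_r}}{d(x,t)=k_r}$$
has the same cardinality as $X_{n_r}$. Then $\Set{\langle k_r,m_{n_r}\rangle}{r<\omega}$ is a pattern. By the maximality of $\cQ$, some $a\in\cQ$ contains $\langle k_r,m_{n_r}\rangle$ for infinitely many $r$. For each such $r$, we have $Y_r\subseteq A(x,a)$.
\end{proof}

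\begin{cor}\label{cor:mad}
The family $\cA_0$ has the properties \ref{main1}--\ref{main3} listed in Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
We have already checked \ref{main1}. Let $X\subseteq T$ have cardinality $\lambda$. Since every level has size less than $\lambda$, for each $n<\omega$ there are infinitely many $m$ with $|X\cap T_m|\geq\lambda_n$. Pick a strictly increasing sequence of numbers $m_n>n$ with $|X\cap T_{m_n}|\geq\lambda_n$. Since $\lambda_n$ is regular and $|T_n|<\lambda_n$, there is a $u_n\in T_n$ such that $X_n=X\cap T_{m_n}(u_n)$ has size at least $\lambda_n$. Lemma \ref{lem:catch} now gives an $A\in\cA_0$ with $|A\cap X|=\lambda$.

If $X\subseteq T$ is unbounded, then pick nodes $t_n\in X$ of strictly increasing lengths $m_n>n$, and apply Lemma \ref{lem:catch} with $u_n=t_n\rest n$ and $X_n=\{t_n\}$.
\end{proof}

It remains to turn $\cA_0$ into a closed set.

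\begin{lem}\label{lem:closedpiece}
For every pattern $a$, the set $D_a=\Set{A(x,a)}{x\in C(\vec{\lambda})}$ is closed.
\end{lem}

\begin{proof}
Write $a=\Set{\langle k_r,m_r\rangle}{r<\omega}$ as in the definition of patterns, and let $B$ be in the closure of $D_a$. For each $r<\omega$, pick an $x_r\in C(\vec{\lambda})$ such that $B$ and $A(x_r,a)$ agree on $T_{\leq m_r}$. If $r\leq r'$, then all elements of the non-empty set $B\cap T_{m_r}$ extend both $x_r\rest k_r$ and $x_{r'}\rest k_r$. Hence $x=\bigcup_{r<\omega}x_r\rest k_r$ is an element of $C(\vec{\lambda})$.

The set $A(y,a)\cap T_{\leq m}$ depends only on $y\rest m$. Since $m_r<k_{r+1}$, it follows that $A(x,a)$, $A(x_{r+1},a)$ and $B$ agree on $T_{\leq m_r}$ for every $r<\omega$. Therefore $B=A(x,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:ad} and \ref{lem:closedpiece}, the sets $D_a$ for $a\in\cQ$ and the singletons $\{F\}$ for $F\in\bigcup_{i<\omega}\cF_i$ form a partition of $\cA_0$ into closed sets. We have $|\cQ|\leq 2^{\lambda_0}$ and $|\cF_n|\leq\lambda_n^{\aleph_0}\leq 2^{\lambda_n}$. Hence we can write this partition as a disjoint union $\bigcup_{n<\omega}\cD_n$ with $|\cD_n|\leq 2^{\lambda_n}$.

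Split each $D\in\cD_n$ into non-empty pieces according to the value of $A\cap\lambda_n$ for $A\in D$. The pieces are closed and the bound on $|\cD_n|$ is preserved. We may therefore assume that all elements of a given $D\in\cD_n$ have the same intersection $c(D)$ with $\lambda_n$.

There are $2^{\lambda_n}$ sets $\ell\subseteq\lambda_n$ with $\ell\cap\omega=\{n\}$. Assign such a set $\ell(D)$ to every $D\in\cD_n$ in an injective way. For $A\in D\in\cD_n$, define
$$A^*=\ell(D)\cup(A\setminus\lambda_n),$$
and set $\cA=\Set{A^*}{A\in\cA_0}$. Each $A^*$ differs from $A$ by a bounded set. Hence the map $A\mapsto A^*$ is injective, $\cA$ has cardinality $\lambda^{\aleph_0}$, and $\cA$ inherits the properties \ref{main1}--\ref{main3} from Corollary \ref{cor:mad}.

\begin{claim*}
The set $\cA$ is closed.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $B$ be in the closure of $\cA$. Then $B\cap\omega=\{n\}$ for some $n<\omega$, and $B\cap\lambda_n=\ell(D)$ for a unique $D\in\cD_n$. Every $A\in\cA_0$ with $A^*\cap\lambda_n=B\cap\lambda_n$ is an element of $D$. Therefore the set $E=c(D)\cup(B\setminus\lambda_n)$ lies in the closure of $D$. It follows that $E\in D$ and $B=E^*\in\cA$.
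\end{proof}

This completes the proof of the theorem.
\end{proof}

\section{Negative results for families of small sets}\label{sec:negative}

In this section, we prove Theorem \ref{thm:small} and the first part of Theorem \ref{thm:aleph}. Throughout, $\lambda$ is a singular strong limit cardinal of countable cofinality and $\vec{\kappa}=\seq{\kappa_n}{n<\omega}$ is a strictly increasing sequence of uncountable regular cardinals with supremum $\lambda$. We give $\Ck=\prod_{n<\omega}\kappa_n$ the product of the discrete topologies. The spaces $\Ck$, ${}^\omega\lambda$ and $\POT{\lambda}$ are homeomorphic (see \cite{Sto62} and \cite{DMR}), so each of them can serve as the space of witnesses in the definition of $\lambda$-analytic sets.

A \emph{box} is a set of the form
$$[s,\vec{A}\,]=\Set{x\in\Ck}{s\subseteq x\text{ and }x(n)\in A_n\text{ for all }n\geq\lh(s)},$$
where $s\in\prod_{i<k}\kappa_i$ for some $k<\omega$ and $A_n\in[\kappa_n]^{\kappa_n}$ for all $n\geq k$. We first show that a mad family of small sets gives a covering of $\Ck$ by few sets, none of which contains a box.

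Let $\mu<\lambda$ be an infinite cardinal of countable cofinality. Fix non-zero cardinals $\mu_n<\mu$ whose sum is $\mu$, and set $J=\Set{\langle n,\xi\rangle}{n<\omega,~\xi<\mu_n}$. Let $\pi:\lambda^3\longrightarrow\lambda$ be the bijection given by G\"odel pairing. For $\cA\subseteq\POT{\lambda}$ and $a\in[J]^\mu$, define
$$S^{\cA}_a=\Set{x\in\Ck}{\exists A\in\cA~\forall\langle n,\xi\rangle\in a~~\pi(n,x(n),\xi)\in A}.$$
Note that there are only $2^\mu<\lambda$ indices $a$.

\begin{lem}\label{lem:cover}
If $\cA$ is mad in $[\lambda]^\mu$, then the sets $S^{\cA}_a$ cover $\Ck$ and none of them contains a box.
\end{lem}

\begin{proof}
Given $x\in\Ck$, the set $\Set{\pi(n,x(n),\xi)}{\langle n,\xi\rangle\in J}$ has size $\mu$, and so it meets an element of $\cA$ in a set of size $\mu$. This shows that $x\in S^{\cA}_a$ for some $a\in[J]^\mu$.

Suppose that $[s,\vec{A}\,]\subseteq S^{\cA}_a$. Since $|a|=\mu$, there is a pair $\langle n,\xi\rangle\in a$ with $n\geq\lh(s)$ and $\kappa_n>\mu$. Fix $x\in[s,\vec{A}\,]$. For $\alpha\in A_n$, let $x_\alpha$ result from $x$ by changing its value at $n$ to $\alpha$, and let $B_\alpha\in\cA$ witness that $x_\alpha\in S^{\cA}_a$. Every $B_\alpha$ contains the set
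$$\Set{\pi(m,x(m),\zeta)}{\langle m,\zeta\rangle\in a,~m\neq n},$$
which has size $\mu$. Hence all $B_\alpha$ are equal to a single $B\in\cA$. But then $\pi(n,\alpha,\xi)\in B$ holds for all $\alpha\in A_n$, and $|B|\geq\kappa_n>\mu$, a contradiction.
\end{proof}

We now isolate a hypothesis that rules out such coverings by $\lambda$-analytic sets. Ideals of the following kind were used by Shelah in \cite{She80} to find homogeneous products below $\aleph_\omega$. Related arguments for definable equivalence relations appear in \cite[Section 3]{She04}.

\begin{defn}
A \emph{Laver sequence} on $\vec{\kappa}$ is a sequence $\seq{I_n}{n<\omega}$ with the following properties:
\begin{enumerate}
\item Each $I_n$ is a proper $\kappa_n$-complete ideal on $\kappa_n$ that contains all singletons.
\item For $n>0$, the collection of $I_n$-positive sets, ordered by inclusion modulo $I_n$, has a dense subset $K_n$ such that every decreasing sequence in $K_n$ of length less than $\kappa_{n-1}^+$ has a lower bound in $K_n$.
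\end{enumerate}
\end{defn}

If every $\kappa_n$ is measurable, then the duals of normal ultrafilters form a Laver sequence.

\begin{lem}\label{lem:box}
Assume that there is a Laver sequence on $\vec{\kappa}$. If $\nu<\lambda$ and $\seq{S_\gamma}{\gamma<\nu}$ is a sequence of $\lambda$-analytic sets with union $\Ck$, then some $S_\gamma$ contains a box.
\end{lem}

\begin{proof}
Fix $I_n$ and $K_n$ as in the definition, and fix $0<k<\omega$ with $\nu\leq\kappa_{k-1}$. For $\gamma<\nu$, pick a closed set $F_\gamma\subseteq\Ck\times\Ck$ that projects onto $S_\gamma$. A \emph{position} of length $n\geq k$ is a triple $p=\langle\gamma,s,t\rangle$ with $\gamma<\nu$ and $s,t\in\prod_{i<n}\kappa_i$. There are at most $\kappa_{n-1}$ positions of length $n$. We define
$$S(p)=\Set{x\in\Ck}{s\subseteq x\text{ and }\langle x,w\rangle\in F_\gamma\text{ for some }w\supseteq t}.$$

A \emph{condition} is a sequence $\vec{A}=\seq{A_m}{k\leq m<\omega}$ such that each $A_m$ is $I_m$-positive. We write $\vec{B}\leq\vec{A}$ if $B_m\setminus A_m\in I_m$ holds for all $m\geq k$. A condition $\vec{A}$ \emph{rejects} the position $p=\langle\gamma,s,t\rangle$ if there are sets $N_m\in I_m$ with
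$$[s,\seq{A_m\setminus N_m}{m\geq\lh(s)}]\cap S(p)=\emptyset.$$
It \emph{settles} $p$ if either it rejects $p$ or no $\vec{B}\leq\vec{A}$ rejects $p$. Both properties are inherited by smaller conditions, and both depend only on the coordinates $m\geq\lh(s)$. By the completeness of the ideals, a single choice of sets $N_m$ for $m\geq n$ works for all positions of length $n$ that a given condition rejects.

\begin{claim*}
There is a condition that settles every position.
\end{claim*}

\begin{proof}[Proof of the Claim]
Given a position of length $n$, we can shrink any condition in $\prod_{m\geq k}K_m$ to one in the same product that settles this position, without changing the coordinates below $n$. We treat the lengths $n=k,k+1,\ldots$ in turn. For each $n$, we run through the positions of length $n$ in a recursion of length at most $\kappa_{n-1}$. At limit stages and at the end of this recursion, we take lower bounds in $K_m$ for all $m\geq n$. These exist because $\kappa_{n-1}<\kappa_{m-1}^+$. The $m$-th coordinate does not change after length $m$ has been treated, and the final values of the coordinates form the desired condition.
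\end{proof}

Fix such a condition $\vec{A}$, and call a position \emph{alive} if $\vec{A}$ does not reject it. Fix $s_0\in\prod_{i<k}\kappa_i$. The sets $S(\gamma,s_0,t)$ together contain all extensions of $s_0$ in $\Ck$. If all of these positions were rejected, then a single box of extensions of $s_0$ would avoid all of these sets, which is impossible. Hence some position $\langle\gamma_0,s_0,t_0\rangle$ is alive.

\begin{claim*}
If $p=\langle\gamma,s,t\rangle$ is alive and has length $n$, then $I_n$ contains the set
$$E_p=\Set{\alpha\in A_n}{\text{there is no $\beta<\kappa_n$ such that }\langle\gamma,s^\frown\langle\alpha\rangle,t^\frown\langle\beta\rangle\rangle\text{ is alive}}.$$
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose that $E_p$ is $I_n$-positive. Pick sets $N_m\in I_m$ for $m>n$ that work for all rejected positions of length $n+1$. Let $\vec{B}\leq\vec{A}$ be the condition with $B_m=A_m$ for $m<n$, $B_n=E_p$ and $B_m=A_m\setminus N_m$ for $m>n$. An element $x$ of $[s,\vec{B}\,]\cap S(p)$ would belong to $S(\gamma,x\rest(n+1),t^\frown\langle\beta\rangle)$ for some $\beta<\kappa_n$. This position is rejected because $x(n)\in E_p$, and so the choice of the sets $N_m$ shows that there is no such $x$. Thus $\vec{B}$ rejects $p$. This contradicts the fact that $p$ is alive and settled by $\vec{A}$.
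\end{proof}

For $n\geq k$, let $A_n'$ result from $A_n$ by removing the sets $E_p$ for all positions $p$ of length $n$ that are alive. Then $A_n'$ is $I_n$-positive and therefore has size $\kappa_n$. Given $x\in[s_0,\vec{A}'\,]$, we can recursively construct a $w\in\Ck$ extending $t_0$ such that $\langle\gamma_0,x\rest n,w\rest n\rangle$ is alive for all $n\geq k$. If a position $p$ is alive, then $S(p)\neq\emptyset$. Since $F_{\gamma_0}$ is closed, it follows that $\langle x,w\rangle\in F_{\gamma_0}$. This shows that $[s_0,\vec{A}'\,]\subseteq S_{\gamma_0}$.
\end{proof}

\begin{cor}\label{cor:laver}
If there is a Laver sequence on $\vec{\kappa}$ and $\mu<\lambda$ is an infinite cardinal of countable cofinality, then no $\lambda$-analytic family is mad in $[\lambda]^\mu$.
\end{cor}

\begin{proof}
For each $a\in[J]^\mu$, the set of all pairs $\langle x,A\rangle$ with $\pi(n,x(n),\xi)\in A$ for all $\langle n,\xi\rangle\in a$ is closed in $\Ck\times\POT{\lambda}$. Hence, if $\cA$ is $\lambda$-analytic, then so is every $S^{\cA}_a$. Now combine Lemmas \ref{lem:cover} and \ref{lem:box}.
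\end{proof}

For more complicated families, we use the Baire property studied by Dimonte, Iannella and L\"ucke. Let $\vec{U}=\seq{U_n}{n<\omega}$ be a sequence of normal ultrafilters on the cardinals $\kappa_n$. The \emph{$\vec{U}$-boxes} are the boxes $[s,\vec{A}\,]$ with $A_n\in U_n$ for all $n\geq\lh(s)$. They form a basis for a topology on $\Ck$. A set is \emph{$\lambda$-meager} if it is a union of $\lambda$ sets that are nowhere dense in this topology. It has the \emph{$\vec{U}$-Baire property} if it differs from an open set of this topology by a $\lambda$-meager set.

\begin{thm}[see {\cite[Section 4]{DIL}}]\label{thm:DIL}
\begin{enumerate}
\item\label{DIL1} For every $\vec{U}$ as above, the complement of each $\lambda$-meager set contains a $\vec{U}$-box.
\item\label{DIL2} If $\vec{\kappa}$ is the critical sequence of an I2-embedding, then there is a $\vec{U}$ such that the $\vec{U}$-Baire property holds for all subsets of $\Ck$ that are $\Sigma^1_2$-definable over $V_\lambda$ from parameters in $V_\lambda\cup\{\vec{\kappa}\}$.
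\item\label{DIL3} If I0 holds at $\lambda$, then there are $\vec{\kappa}$ and $\vec{U}$ such that the $\vec{U}$-Baire property holds for all subsets of $\Ck$ that are second-order definable over $V_\lambda$ from parameters in $V_{\lambda+1}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:baire}
If $\Ck$ is covered by at most $\lambda$ sets with the $\vec{U}$-Baire property, then one of them contains a box.
\end{lem}

\begin{proof}
By Theorem \ref{thm:DIL}.\ref{DIL1}, one of these sets $S$ is not $\lambda$-meager. Hence there is a $\vec{U}$-box $[s,\vec{A}\,]$ such that $M=[s,\vec{A}\,]\setminus S$ is $\lambda$-meager. Let $M^*$ consist of all points that agree with some element of $M$ in all but finitely many coordinates. Replacing an initial segment by another one of the same length is a homeomorphism between two open sets of the given topology, and there are only $\lambda$ maps of this form. Therefore $M^*$ is $\lambda$-meager, and so it is disjoint from a $\vec{U}$-box $[t,\vec{B}\,]$. It follows that no $x$ with $x(n)\in B_n$ for all sufficiently large $n$ belongs to $M$. If we replace $A_n$ by $A_n\cap B_n$ for all $n\geq\max(\lh(s),\lh(t))$, then we obtain a box contained in $S$.
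\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
In all three cases, $\lambda$ is a strong limit cardinal. Part \ref{small1} follows from Corollary \ref{cor:laver}. For the other two parts, note that $S^{\cA}_a$ is defined from $\cA$, $\vec{\kappa}$ and the parameter $a\in V_\lambda$ by a second-order existential quantifier followed by a first-order condition. Hence, if $\cA$ had a definition of the form described in \ref{small2} or \ref{small3}, then so would every $S^{\cA}_a$. By Theorem \ref{thm:DIL} and Lemma \ref{lem:baire}, one of these sets would contain a box, contradicting Lemma \ref{lem:cover}.
\end{proof}

To move to $\aleph_\omega$, we use the forcing construction of \cite{She80}. It rests on the following theorem of Laver and of Galvin, Jech and Magidor (see \cite{GJM78} and \cite{For10}). If $\kappa$ is measurable and $\rho<\kappa$ is regular and uncountable, then, after forcing with $\mathrm{Col}(\rho,{<}\kappa)$, there is a proper $\kappa$-complete ideal on $\kappa$ that contains all singletons and whose positive sets, ordered by inclusion modulo the ideal, have a ${<}\rho$-closed dense subset.

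\begin{proof}[Proof of Theorem \ref{thm:aleph}.\ref{aleph1}]
Let $\vec{\kappa}$ be a strictly increasing sequence of measurable cardinals. Consider the full support iteration of length $\omega$ that forces with $\mathrm{Col}(\omega_1,{<}\kappa_0)$ at stage $0$ and with $\mathrm{Col}(\kappa_{n-1}^+,{<}\kappa_n)$ at stage $n>0$. The iteration below stage $n$ has size less than $\kappa_n$, so $\kappa_n$ is still measurable when this stage is reached. By the theorem just quoted, stage $n$ produces an ideal $I_n$ as in the definition of Laver sequences.

The remaining part of the iteration is ${<}\kappa_n^+$-closed. It adds no sequences of length $\kappa_n$ and therefore preserves the properties of $I_n$, as well as the inequality $2^{\kappa_n}<\kappa_{n+1}$. In the final model, $\kappa_n=\aleph_{2n+2}$ holds for all $n<\omega$, the cardinal $\aleph_\omega$ is a strong limit, and $\seq{I_n}{n<\omega}$ is a Laver sequence. Now apply Corollary \ref{cor:laver}.
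\end{proof}

\section{Definable families in the absence of free subsets}\label{sec:free}

We now prove Theorem \ref{thm:free}. The idea that the absence of large cardinals allows definable choices at singular cardinals of countable cofinality appears in \cite[Section 4]{She04}, where it is applied to equivalence relations. The connection between free subsets and descending chains of subalgebras is also known (see \cite{She80}). We include a proof of the version that we need.

\begin{lem}\label{lem:dcc}
If $\lambda$ does not have the free subset property, then there is an algebra on $\lambda$ without infinite strictly descending chains of subalgebras.
\end{lem}

\begin{proof}
Start with an algebra on $\lambda$ without infinite free subsets. Adding operations creates no free subsets. By expanding the algebra in $\omega$ steps, we may therefore assume that for every term $\tau(v,\bar{u})$ there is an operation that sends $\langle y,\bar{u}\rangle$ to the least $z$ with $\tau(z,\bar{u})=y$, whenever such a $z$ exists.

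Suppose that $\seq{H_n}{n<\omega}$ is a strictly descending chain of subalgebras. Set $H=\bigcap_{n<\omega}H_n$ and $x_n=\min(H_n\setminus H)$. After passing to a subsequence, we have $x_n\notin H_{n+1}$ for all $n<\omega$. The $x_n$ are then pairwise distinct, so some $x_n$ is generated by the others. Since $x_m\in H_{n+1}$ holds for all $m>n$, there is a largest $i\leq n$ such that
$$x_n=\tau(x_i,\ldots,x_{n-1},\bar{h})$$
holds for some term $\tau$ and some tuple $\bar{h}$ from $H_{n+1}$. We have $i<n$, because $x_n\notin H_{n+1}$. Let $z$ be least with $x_n=\tau(z,x_{i+1},\ldots,x_{n-1},\bar{h})$. Then $z\leq x_i$ and $z\in H_{i+1}$, so $z<x_i$. The minimality of $x_i$ now implies that $z\in H\subseteq H_{n+1}$. This contradicts the maximality of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Fix an algebra on $\lambda$ as in Lemma \ref{lem:dcc}, and let $H(Y)$ denote the subalgebra generated by $Y\subseteq\lambda$. Call a subset $Y$ of an algebra \emph{stable} if $|Y|=\mu$ and all $Z\in[Y]^\mu$ generate the same subalgebra. Every $X\in[\lambda]^\mu$ has a stable subset: choose $Y\in[X]^\mu$ such that $H(Y)$ is minimal under inclusion.

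For each algebra $\mathfrak{B}$ in the given language whose universe is an ordinal of cardinality $\mu$, choose a family $\cM(\mathfrak{B})$ that is maximal among the almost disjoint families of stable sets generating $\mathfrak{B}$. This family may be empty. Given a subalgebra $H\subseteq\lambda$ of size $\mu$, let $c_H$ be the order isomorphism from $H$ onto its order type, and let $\mathfrak{B}_H$ be the algebra on this ordinal that makes $c_H$ an isomorphism. Define
$$\cA=\Set{Y\in[\lambda]^\mu}{c_{H(Y)}[Y]\in\cM(\mathfrak{B}_{H(Y)})}.$$

\begin{claim*}
The family $\cA$ is mad in $[\lambda]^\mu$.
\end{claim*}

\begin{proof}[Proof of the Claim]
All elements of $\cA$ are stable. If $Y,Z\in\cA$ and $|Y\cap Z|=\mu$, then $H(Y)$ and $H(Z)$ are both equal to $H=H(Y\cap Z)$. The sets $c_H[Y]$ and $c_H[Z]$ then belong to the almost disjoint family $\cM(\mathfrak{B}_H)$, and it follows that $Y=Z$.

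Given $X\in[\lambda]^\mu$, pick a stable $Y\subseteq X$ and set $H=H(Y)$. Then $c_H[Y]$ is a stable set generating $\mathfrak{B}_H$, so it meets some $W\in\cM(\mathfrak{B}_H)$ in a set of size $\mu$. The set $Z=c_H^{-1}[W]$ generates $H$. Hence $Z\in\cA$ and $|Z\cap X|=\mu$.
\end{proof}

\begin{claim*}
The family $\cA$ is $\lambda$-Borel.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $e_Y$ denote the increasing enumeration of $Y\subseteq\lambda$. The \emph{type} of $Y\in[\lambda]^\mu$ consists of its order type $\delta<\mu^+$ together with the truth values of all statements
$$\sigma(e_Y(\xi_0),\ldots,e_Y(\xi_{r-1}))<\tau(e_Y(\xi_0),\ldots,e_Y(\xi_{r-1})),$$
where $\sigma$ and $\tau$ are terms and $\xi_0,\ldots,\xi_{r-1}<\delta$. There are at most $2^\mu<\lambda$ types. For $\xi<\mu^+$ and $\alpha<\lambda$, the statement ``$e_Y(\xi)$ exists and equals $\alpha$'' depends only on $Y\cap(\alpha+1)$. Hence the statements ``$e_Y(\xi)$ exists'' and the displayed statements define open subsets of $\POT{\lambda}$. The collection of all sets of a given type is therefore an intersection of at most $\mu$ sets that are open or closed.

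If $Y$ and $Z$ have the same type, then $e_Z\circ e_Y^{-1}$ extends to an order-preserving isomorphism from $H(Y)$ onto $H(Z)$. This implies $\mathfrak{B}_{H(Y)}=\mathfrak{B}_{H(Z)}$ and $c_{H(Y)}[Y]=c_{H(Z)}[Z]$. Membership in $\cA$ thus depends only on the type, and $\cA$ is a union of fewer than $\lambda$ sets that are $\lambda$-Borel.
\end{proof}

The two claims prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aleph}.\ref{aleph2}]
Since $\aleph_\omega$ is a strong limit cardinal, every $\aleph_\omega$-Borel set is $\aleph_\omega$-analytic (see \cite{DMR}). Theorem \ref{thm:free} therefore shows that $\aleph_\omega$ has the free subset property. Koepke \cite{Koe84} proved that this property of $\aleph_\omega$ implies the existence of an inner model with a measurable cardinal.
\end{proof}

\section{Open questions}

The proof of Lemma \ref{lem:catch} relies on K\"onig's Lemma. At cardinals of uncountable cofinality, the tree $U$ in that proof can be an Aronszajn tree, and then neither of our two constructions applies.

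\begin{question}
Does every singular strong limit cardinal $\lambda$ of uncountable cofinality carry a closed mad family of cardinality greater than $\lambda$?
\end{question}

Theorem \ref{thm:aleph} does not determine the exact consistency strength of the statement considered there. By \cite{Koe84}, a single measurable cardinal suffices to force the free subset property at $\aleph_\omega$.

\begin{question}
Is it consistent, relative to one measurable cardinal, that $\aleph_\omega$ is a strong limit cardinal and no $\aleph_\omega$-analytic family is mad in $[\aleph_\omega]^\omega$?
\end{question}

\end{document}
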